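\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[lmargin=2.4cm,rmargin=2.25cm,bmargin=3cm,tmargin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\stable}[1]{\mathcal{S}_{\alpha}(#1)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}

\begin{document}

\title[Stable networks in H\"older spaces]{Stable neural networks in H\"older spaces: A short proof of functional convergence at infinite width}
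\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Soto's theorem that wide neural networks with symmetric $\alpha$-stable weights converge in law in the Sobolev-Slobodeckij spaces $W^{s,p}(\U)$. Averaging over the signs of the output weights bounds a H\"older norm of the network by a single scalar stable variable, and tightness then follows from the Arzel\`a-Ascoli theorem. No theory of Sobolev or Besov spaces is needed. The argument also proves more. For a $\lambda$-H\"older activation with sublinear increments, convergence holds in $C^s$ and in $W^{s,p}(\U)$ for all $s<\lambda$, all $p>0$, all $\alpha\in(0,2)$ and all bounded open sets $\U$. In particular, the limit process is H\"older-continuous in every input dimension.
\end{abstract}

\maketitle

\section{Introduction}

Neal \cite{Neal} observed that a randomly weighted neural network, suitably scaled, approaches a Gaussian process as its hidden layer widens, provided that the weights have finite variance. Functional versions of this limit can be proven by combining high moments of the increments with Kolmogorov's continuity criterion; see e.g.~\cite{BFFS}.

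This paper concerns $\alpha$-stable weights, which are used in priors for edge-preserving Bayesian inversion \cite{LDS}. The increments now have moments only of order below $\alpha<2$, which in general is too little for Kolmogorov's criterion. Soto \cite{Soto} obtained a functional limit theorem by working instead in fractional Sobolev spaces with low integrability. We show that the classical route remains open once the absolute values of the output weights are frozen, and that it gives a much shorter proof of a stronger statement.

Sections \ref{ss:stable} and \ref{ss:model} fix the setting and review earlier work. The theorem is stated and discussed in Section \ref{ss:results}, and Section \ref{ss:structure} describes the rest of the paper.

\subsection{Stable distributions and random signs}\label{ss:stable}

Fix $\alpha\in(0,2)$. The notation $v\sim\stable{\sigma}$ means that $\E[e^{\mathrm{i}\theta v}]=\exp(-\sigma^\alpha|\theta|^\alpha)$ for all $\theta\in\R$. Such a variable is symmetric, and $\E[|v|^r]<\infty$ for $0<r<\alpha$ \cite[Chapter 1]{ST}. Multiplying characteristic functions, we see that independent copies $v_1,\dots,v_n$ of $v$ satisfy
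\begin{equation}\label{eq:stability}
  \sum_{i=1}^n c_iv_i\stackrel{d}{=}\Bigl(\sum_{i=1}^n|c_i|^\alpha\Bigr)^{1/\alpha}v,
  \qquad c_1,\dots,c_n\in\R.
\end{equation}

We write $\eps_1,\eps_2,\dots$ for independent uniform signs in $\{-1,1\}$, independent of everything else. Khintchine's inequality \cite[Lemma 4.1]{LT} states that for every $q\in(0,\infty)$,
\begin{equation}\label{eq:khintchine}
  \E\Bigl[\Bigl|\sum_{i=1}^n c_i\eps_i\Bigr|^q\Bigr]\approx\Bigl(\sum_{i=1}^n c_i^2\Bigr)^{q/2},
\end{equation}
meaning that each side is at most a constant times the other, the constants depending only on $q$.

\subsection{The model and earlier work}\label{ss:model}

The shallow network of width $H\in\N$ is the random function
\[
  f^H(x):=b+H^{-1/\alpha}\sum_{i=1}^H v_i\varphi_i(x),
  \qquad \varphi_i(x):=\varphi(u_i^{\intercal}x+a_i),\qquad x\in\R^d.
\]
Here $v_i\sim\stable{\sigma_v}$, $a_i\sim\stable{\sigma_a}$, $b\sim\stable{\sigma_b}$, each coordinate of $u_i\in\R^d$ has law $\stable{\sigma_u}$, and all of these scalars are independent. Throughout the paper, the activation $\varphi\colon\R\to\R$ satisfies the hypothesis of \cite{Soto}: for some $\lambda\in(0,1]$, $\beta\in[0,1)$ and $c_\varphi<\infty$,
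\begin{equation}\label{eq:activation}
  |\varphi(z)-\varphi(w)|\le
  \begin{cases}
    c_\varphi|z-w|^\lambda & \text{if } |z-w|<1,\\
    c_\varphi|z-w|^\beta & \text{if } |z-w|\ge1.
  \end{cases}
\end{equation}

As $H\to\infty$, the finite-dimensional distributions of $f^H$ tend to those of the $\alpha$-stable process $f^\infty$ given by
\begin{equation}\label{eq:limit}
  \E\Bigl[e^{\mathrm{i}\sum_{j}\theta_jf^\infty(x_j)}\Bigr]
  =\exp\biggl(-\sigma_b^\alpha\Bigl|\sum_{j}\theta_j\Bigr|^\alpha
  -\sigma_v^\alpha\,\E\Bigl[\Bigl|\sum_{j}\theta_j\varphi_1(x_j)\Bigr|^\alpha\Bigr]\biggr)
\end{equation}
for finite collections of $x_j\in\R^d$ and $\theta_j\in\R$. This goes back to Der and Lee \cite{DL}, and we include the brief computation below. Deep networks are treated at the same level in \cite{FFP,JLLY}. The only earlier proof of function space convergence for this model that we know of is the one in \cite{Soto}.

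The techniques we use come from probability in Banach spaces. Studying a stable process as a conditionally Gaussian or sub-Gaussian one is an idea of Marcus and Pisier \cite{MP}, based on LePage's series representation. It was applied to H\"older regularity by K\^ono and Maejima \cite{KM} and by Bierm\'e and Lacaux \cite{BL}. In fact, the regularity of $f^\infty$ alone could also be derived from \cite[Theorem 4.2]{BL}. The estimate \eqref{eq:type2} below is a variant of the type $2$ inequality underlying the Jain-Marcus central limit theorem \cite{JM}, as explained by Zinn \cite{Zinn}. For the link between type inequalities and stable limit theorems, see \cite{MW} and \cite[Chapter 9]{LT}. Our contribution is to notice that these ideas apply to $f^H$ and to reduce them to a direct argument. None of the results mentioned in this paragraph is invoked in the proofs.

\subsection{Main result and discussion}\label{ss:results}

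Let $\U\subset\R^d$ be a nonempty bounded open set, and fix a closed cube $Q\supset\U$. For $t\in(0,1]$, the H\"older space $C^t(Q)$ consists of the functions $h\colon Q\to\R$ for which
\[
  \|h\|_t:=\sup_Q|h|+[h]_t<\infty,
  \qquad\text{where}\quad [h]_t:=\sup_{x\ne y}\frac{|h(x)-h(y)|}{|x-y|^t}.
\]
For $s\in(0,1)$ and $p\in(0,\infty)$, the space $W^{s,p}(\U)$ consists of the measurable functions on $\U$, modulo null sets, with finite quasinorm
\[
  \|h\|_{W^{s,p}(\U)}:=\|h\|_{L^p(\U)}+\Bigl(\int_{\U\times\U}\frac{|h(x)-h(y)|^p}{|x-y|^{sp+d}}\,\ud x\,\ud y\Bigr)^{1/p}.
\]
It carries the metric $\|g-h\|_{W^{s,p}(\U)}^{\min(p,1)}$.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,2)$ and assume \eqref{eq:activation}. Then for every $s\in(0,\lambda)$ and $p\in(0,\infty)$:
\begin{enumerate}[(i)]
  \item The process $f^\infty$ has a version on $Q$ whose sample functions belong to $C^s(Q)$ and, after restriction to $\U$, to $W^{s,p}(\U)$. This version and the networks $f^H$ are Borel random elements of both spaces.
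  \item As $H\to\infty$, we have $\law(f^H)\wto\law(f^\infty)$ as Borel probability measures on $C^s(Q)$, and likewise on $W^{s,p}(\U)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Soto}, which is the statement for $W^{s,p}(\U)$ when $\U$ is a smooth domain and $d/(d+s)<p<\alpha$.

\begin{remark}
\begin{enumerate}[(i)]
  \item The proof in \cite{Soto} takes place in $W^{s,p}(\U)$, where point evaluations are unavailable. It constructs a jointly measurable version of $f^\infty$ and obtains tightness from a Rellich-Kondrachov theorem for quasi-Banach Besov spaces. It then uses discrete convolutions to show that local averages generate the Borel $\sigma$-field, and a dyadic approximation to show that the local averages converge. In a H\"older space point evaluations are continuous, and none of these steps is needed. Our tools are the inequalities of Khintchine and Kolmogorov and the theorems of Arzel\`a-Ascoli and Prohorov.

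  \item In \cite[Remark 1.4 (ii)]{Soto} it is left open whether the restriction $p<\alpha$ is necessary, and H\"older continuity in the Cauchy case $d=\alpha=\lambda=1$ is considered unlikely on empirical grounds. By Theorem \ref{th:main}, no restriction on $p$ is needed, and the Cauchy limit is H\"older-continuous of every order below $1$. This is compatible with the apparent jumps in simulations, since a neuron with large $|v_i|$ and $|u_i|$ can produce a steep but continuous ramp.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper and notation}\label{ss:structure}

Theorem \ref{th:main} is proven in Section \ref{se:proof}. Sections \ref{se:bayes} and \ref{se:deep} are short supplements on Bayesian posteriors and deep networks. Appendix \ref{ap:kolmogorov} recalls the proof of Kolmogorov's inequality in the form we use.

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that may depend on $Q$, $\varphi$, the scale parameters and the exponents in play. It never depends on the width or on the functions and points being estimated. The law of $X$ is $\law(X)$, and $\wto$ denotes weak convergence. For a continuous function, the suprema in $\|\cdot\|_t$ may be taken over a countable dense set, so all H\"older norms of processes below are measurable.

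\section{H\"older regularity and functional convergence}\label{se:proof}

Our aim is a moment bound for $\|f^H\|_t$ that is uniform in $H$. We use Kolmogorov's inequality in the following form (see \cite[Theorem I.2.1]{RY} and Appendix \ref{ap:kolmogorov}). Let $\gamma\in(0,1]$, $m\ge1$, $0<t<\gamma-d/m$ and $S\ge0$. If a process $X$ on $Q$ has continuous sample functions and satisfies
\begin{equation}\label{eq:kolmogorov-hyp}
  \E[|X(x)|^m]\le S^m
  \quad\text{and}\quad
  \E[|X(x)-X(y)|^m]\le S^m|x-y|^{\gamma m}
\end{equation}
for all $x,y\in Q$, then
\begin{equation}\label{eq:kolmogorov}
  \E[\|X\|_t^m]\lesssim S^m.
\end{equation}

The key lemma says that \eqref{eq:stability} survives as an inequality when the coefficients are H\"older functions, at an arbitrarily small cost in smoothness.

\begin{lemma}\label{le:sum}
Let $0<t<\gamma\le1$ and $0<r<\alpha$. For all $H\in\N$ and all deterministic $h_1,\dots,h_H\in C^\gamma(Q)$,
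\[
  \E\Bigl[\Bigl\|\sum_{i=1}^Hv_ih_i\Bigr\|_t^r\Bigr]\lesssim\Bigl(\sum_{i=1}^H\|h_i\|_\gamma^\alpha\Bigr)^{r/\alpha}.
\]
\end{lemma}

\begin{proof}
Choose $m\ge2$ with $t<\gamma-d/m$. Given $g_1,\dots,g_H\in C^\gamma(Q)$, put $X:=\sum_i\eps_ig_i$. We have $|g_i(x)|\le\|g_i\|_\gamma$ and $|g_i(x)-g_i(y)|\le\|g_i\|_\gamma|x-y|^\gamma$. So by \eqref{eq:khintchine} with $q=m$, the process $X$ satisfies \eqref{eq:kolmogorov-hyp} with $S$ a constant multiple of $(\sum_i\|g_i\|_\gamma^2)^{1/2}$. Applying in turn Jensen's inequality, \eqref{eq:kolmogorov}, and \eqref{eq:khintchine} with $q=r$, we get
\begin{equation}\label{eq:type2}
  \E\Bigl[\Bigl\|\sum_i\eps_ig_i\Bigr\|_t^r\Bigr]
  \le\E[\|X\|_t^m]^{r/m}
  \lesssim\Bigl(\sum_i\|g_i\|_\gamma^2\Bigr)^{r/2}
  \lesssim\E\Bigl[\Bigl|\sum_i\eps_i\|g_i\|_\gamma\Bigr|^r\Bigr].
\end{equation}
Use this with $g_i=|v_i|h_i$, conditionally on $(v_i)_i$, and take expectations. By symmetry, $(\eps_i|v_i|)_i$ has the same law as $(v_i)_i$. Hence
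\[
  \E\Bigl[\Bigl\|\sum_iv_ih_i\Bigr\|_t^r\Bigr]
  \lesssim\E\Bigl[\Bigl|\sum_iv_i\|h_i\|_\gamma\Bigr|^r\Bigr]
  =\E[|v_1|^r]\Bigl(\sum_i\|h_i\|_\gamma^\alpha\Bigr)^{r/\alpha},
\]
where the equality is \eqref{eq:stability}.
\end{proof}

To apply this to the network, we need a finite $\alpha$-th moment for the H\"older norm of one neuron. The input weights just fail to have such a moment, and the sublinearity of $\varphi$ makes up the difference. In this section only the case $\eta=1$ of the next lemma is used.

\begin{lemma}\label{le:neuron}
Let $\gamma\in(0,\lambda)$ and $\eta\in(0,1]$, and put $\kappa:=\max(\gamma,\beta)<1$. Then
\[
  \|\varphi\circ h\|_{\gamma\eta}\lesssim1+\|h\|_\eta^\kappa
  \qquad\text{for all } h\in C^\eta(Q).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:activation}, $|\varphi(z)-\varphi(w)|\le c_\varphi(|z-w|^\gamma+|z-w|^\kappa)$ for all $z,w\in\R$. Taking $(z,w)=(h(x),0)$ gives $|\varphi(h(x))|\lesssim1+\|h\|_\eta^\kappa$. Taking $(z,w)=(h(x),h(y))$ gives
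\[
  |\varphi(h(x))-\varphi(h(y))|
  \lesssim\|h\|_\eta^\gamma|x-y|^{\gamma\eta}+\|h\|_\eta^\kappa|x-y|^{\kappa\eta}
  \lesssim(1+\|h\|_\eta^\kappa)|x-y|^{\gamma\eta},
\]
because $\gamma\le\kappa$ and $Q$ is bounded.
\end{proof}

\begin{proposition}\label{pr:moment}
For $t\in(0,\lambda)$ and $r\in(0,\alpha)$, all sample functions of $f^H$ lie in $C^t(Q)$, and
\[
  \sup_{H\in\N}\E[\|f^H\|_t^r]<\infty.
\]
\end{proposition}

\begin{proof}
Pick $\gamma\in(t,\lambda)$. Lemma \ref{le:neuron} with $\eta=1$ and $h(x)=u_i^{\intercal}x+a_i$ gives $\|\varphi_i\|_\gamma\lesssim1+(|u_i|+|a_i|)^\kappa$, which proves the first claim. Since $\kappa\alpha<\alpha$, it also shows that
\begin{equation}\label{eq:neuron}
  \E[\|\varphi_1\|_\gamma^\alpha]<\infty.
\end{equation}
Now apply Lemma \ref{le:sum} to $h_i=H^{-1/\alpha}\varphi_i$, conditionally on $(u_i,a_i)_i$, and then Jensen's inequality:
\[
  \E[\|f^H\|_t^r]
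  \lesssim\E[|b|^r]+\E\Bigl[\Bigl(\frac1H\sum_{i=1}^H\|\varphi_i\|_\gamma^\alpha\Bigr)^{r/\alpha}\Bigr]
  \le\E[|b|^r]+\E[\|\varphi_1\|_\gamma^\alpha]^{r/\alpha}.\qedhere
\]
\end{proof}

What remains is the usual compactness argument.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $s<t<\tau<\lambda$, and let $Z$ be the vector space $C^\tau(Q)$ equipped with the weaker norm $\|\cdot\|_t$.

\emph{Step 1: Tightness.} Each set $K_R:=\{h:\|h\|_\tau\le R\}$ is compact for the uniform norm by the Arzel\`a-Ascoli theorem. It is therefore compact in $Z$, as we see by applying
\[
  [h]_t\le\bigl(2\sup\nolimits_Q|h|\bigr)^{1-t/\tau}[h]_\tau^{t/\tau}
\]
to differences of elements of $K_R$. In particular $Z=\bigcup_{R\in\N}K_R$ is separable. The evaluations $h\mapsto h(x)$ are continuous on $Z$, and every ball lies in the $\sigma$-field that they generate, since the norm is given by countable suprema. By separability, they generate the Borel $\sigma$-field. Thus $f^H$ is a Borel random element of $Z$, and a Borel probability measure on $Z$ is determined by its finite-dimensional distributions.

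Markov's inequality and Proposition \ref{pr:moment}, with smoothness $\tau$ and $r=\alpha/2$, give $\sup_H\P(f^H\notin K_R)\lesssim R^{-\alpha/2}$. So the laws $\law(f^H)$ are tight on $Z$. By Prohorov's theorem \cite[Theorem 5.1]{Billingsley}, a tight family on any metric space is relatively compact. Hence every subsequence of $(\law(f^H))_H$ has a further subsequence converging weakly to a probability measure on $Z$.

\emph{Step 2: The limit.} Integrating out $b$ and the $v_i$ gives
\[
  \E\Bigl[e^{\mathrm{i}\sum_j\theta_jf^H(x_j)}\Bigr]
  =\E\biggl[\exp\biggl(-\sigma_b^\alpha\Bigl|\sum_j\theta_j\Bigr|^\alpha
  -\frac{\sigma_v^\alpha}{H}\sum_{i=1}^H\Bigl|\sum_j\theta_j\varphi_i(x_j)\Bigr|^\alpha\biggr)\biggr].
\]
By \eqref{eq:neuron}, the law of large numbers and bounded convergence, this tends to the right-hand side of \eqref{eq:limit}. Since evaluations are continuous, all the subsequential limits from Step 1 have the finite-dimensional distributions \eqref{eq:limit}, so they are one and the same measure $\mu$. Thus $\law(f^H)\wto\mu$ on $Z$, and the coordinate process on $(Z,\mu)$ is a version of $f^\infty$.

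\emph{Step 3: Change of space.} The inclusion $Z\to C^s(Q)$ is continuous. So is the restriction map $Z\to W^{s,p}(\U)$, because it is linear, $\|h\|_{L^p(\U)}\lesssim\sup_Q|h|$, and
\[
  \int_{\U\times\U}\frac{|h(x)-h(y)|^p}{|x-y|^{sp+d}}\,\ud x\,\ud y
  \le[h]_t^p\int_{Q\times Q}|x-y|^{(t-s)p-d}\,\ud x\,\ud y\lesssim[h]_t^p.
\]
Continuous maps preserve Borel measurability and weak convergence, so (i) and (ii) follow.
\end{proof}

\begin{remark}
The limit law on $W^{s,p}(\U)$ is the same as in \cite{Soto}, where it is defined through a jointly measurable process $g$ with the marginals \eqref{eq:limit}. Indeed, $g$ has the same law as our version on a countable dense subset of $\U$, so it is almost surely $\tau$-H\"older there. Its continuous extension $\tilde g$ from that subset is a modification of $g$, because the two-dimensional marginals make $g$ continuous in probability. By Fubini's theorem, $g$ and $\tilde g$ almost surely define the same element of $W^{s,p}(\U)$. Finally, the law of $\tilde g$ is determined by its marginals, as in Step 1.
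\end{remark}

\section{Bayesian posterior convergence}\label{se:bayes}

Pointwise observations require a separate Lebesgue point argument in \cite[Section 3]{Soto}. In a H\"older space they are continuous functionals, and the standard argument for continuous likelihoods (cf.~\cite[Remark 1.2]{Soto}) applies directly.

Fix $s\in(0,\lambda)$, $p\in(0,\infty)$, points $x_1,\dots,x_N\in\U$ and a continuous map $G\colon\R^N\times W^{s,p}(\U)\to\R^M$. Suppose that we observe $y\in\R^M$, the sum of $G(f(x_1),\dots,f(x_N),f)$ and independent noise with a bounded continuous density $\rho$. The likelihood, and the posterior under the prior $\law(f^H)$, are
\[
  \Lambda(f):=\rho\bigl(y-G(f(x_1),\dots,f(x_N),f)\bigr),
  \qquad
  \pi^H(F\mid y):=\frac{\E[F(f^H)\Lambda(f^H)]}{\E[\Lambda(f^H)]},
\]
where $H\in\N\cup\{\infty\}$ and $F$ is a bounded Borel function on $W^{s,p}(\U)$.

\begin{theorem}
Assume that $\E[\Lambda(f^\infty)]>0$, which is automatic if $\rho>0$ everywhere. Then the posteriors are well defined for large $H$, and $\pi^H(\,\cdot\mid y)\wto\pi^\infty(\,\cdot\mid y)$ on $W^{s,p}(\U)$.
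\end{theorem}

\begin{proof}
If $F$ is bounded and continuous on $W^{s,p}(\U)$, then $F\Lambda$ and $\Lambda$ are bounded and continuous on the space $Z$ from the proof of Theorem \ref{th:main}. Since $\law(f^H)\wto\law(f^\infty)$ on $Z$, the numerator and the denominator both converge.
\end{proof}

\section{Deeper networks}\label{se:deep}

Lemmas \ref{le:sum} and \ref{le:neuron} can be iterated through any fixed number $L$ of hidden layers. For widths $\bH=(H_1,\dots,H_L)$, let $f_i^{(1)}(x):=u_i^{\intercal}x+a_i^{(1)}$ and
\[
  f_i^{(\ell+1)}:=a_i^{(\ell+1)}+H_\ell^{-1/\alpha}\sum_{j=1}^{H_\ell}v_{ij}^{(\ell)}\,\varphi\circ f_j^{(\ell)},
  \qquad 1\le\ell\le L.
\]
The $u_i$ are as before, $v_{ij}^{(\ell)}\sim\stable{\sigma_v}$, $a_i^{(\ell)}\sim\stable{\sigma_a}$, and all parameters are independent. The output is $f^{\bH}:=f_1^{(L+1)}$.

\begin{theorem}
For $t\in(0,\lambda^L)$ and $r\in(0,\alpha)$ we have $\sup_{\bH}\E[\|f^{\bH}\|_t^r]<\infty$. Consequently, along any sequence of widths for which $f^{\bH}$ converges to a process $f^\infty$ in finite-dimensional distributions, the conclusions of Theorem \ref{th:main} hold for all $s\in(0,\lambda^L)$ and $p\in(0,\infty)$.
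\end{theorem}

For the finite-dimensional convergence as the widths grow, see \cite[Theorem 2]{FFP} and \cite{JLLY}. The same input is used in \cite[Theorem 4.1]{Soto}, which treats $\lambda=1$.

\begin{proof}
We show by induction on $\ell$ that $\sup_{\bH,i}\E[\|f_i^{(\ell)}\|_t^r]<\infty$ for all $t\in(0,\lambda^{\ell-1})$ and $r\in(0,\alpha)$. The case $\ell=1$ follows from $\|f_i^{(1)}\|_t\lesssim|u_i|+|a_i^{(1)}|$. Given $t\in(0,\lambda^\ell)$, choose $\gamma\in(0,\lambda)$ and $\eta\in(0,\lambda^{\ell-1})$ with $t<\gamma\eta$. Apply Lemma \ref{le:sum} conditionally on layer $\ell$, then Jensen's inequality and Lemma \ref{le:neuron}:
\[
  \E[\|f_i^{(\ell+1)}\|_t^r]
  \lesssim1+\Bigl(\frac1{H_\ell}\sum_{j=1}^{H_\ell}\E[\|\varphi\circ f_j^{(\ell)}\|_{\gamma\eta}^\alpha]\Bigr)^{r/\alpha}
  \lesssim1+\max_j\E[\|f_j^{(\ell)}\|_\eta^{\kappa\alpha}]^{r/\alpha}.
\]
As $\kappa\alpha<\alpha$, the induction hypothesis bounds the right-hand side. For the second assertion, repeat the proof of Theorem \ref{th:main} with $\lambda^L$ in place of $\lambda$, using the assumed convergence in Step 2.
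\end{proof}

\appendix
\section{Kolmogorov's inequality}\label{ap:kolmogorov}

We need the constant in \eqref{eq:kolmogorov} to be independent of the process. Since this is often left implicit, we include the textbook chaining argument.

\begin{proof}[Proof of \eqref{eq:kolmogorov}]
After translating and rescaling, we may take $Q=[0,1]^d$. For $n\ge0$, let $D_n$ be the maximum of $|X(x)-X(y)|$ over all $x,y\in Q\cap2^{-n}\mathbb{Z}^d$ with $|x-y|_\infty\le2^{-n}$. There are at most $6^d2^{nd}$ such pairs, so \eqref{eq:kolmogorov-hyp} gives
\[
  \E[D_n^m]^{1/m}\lesssim S\,2^{n(d/m-\gamma)}.
\]
For $x\in Q$, put $x_n:=2^{-n}\lfloor2^nx\rfloor$, coordinatewise. Given $x\ne y$, choose $k\ge0$ with $2^{-k-1}<|x-y|_\infty\le2^{-k}$. Then $|x_k-y_k|_\infty\le2^{-k}$, and both $|x_n-x_{n-1}|_\infty$ and $|y_n-y_{n-1}|_\infty$ are at most $2^{-n}$. By continuity and telescoping,
\[
  |X(x)-X(y)|\le D_k+2\sum_{n>k}D_n\lesssim|x-y|^t\sum_{n\ge0}2^{nt}D_n.
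\]
Thus $\|X\|_t\lesssim|X(0)|+\sum_{n\ge0}2^{nt}D_n$, and Minkowski's inequality yields
\[
  \E[\|X\|_t^m]^{1/m}\lesssim S+S\sum_{n\ge0}2^{n(t+d/m-\gamma)}\lesssim S.\qedhere
\]
\end{proof}

\end{document}
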